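\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Mf}{\mathfrak M}
\newcommand{\Sf}{\mathfrak S}
\newcommand{\Db}{\mathrm D^b}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
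\DeclareMathOperator{\divi}{div}

\title[Global Torelli for log Calabi-Yau threefolds]{Global Torelli for log Calabi-Yau threefolds with a full exceptional collection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a global Torelli theorem for three-dimensional log Calabi-Yau pairs $(Y,D)$ with smooth boundary such that $Y$ has a full exceptional collection and $\Pic(Y)$ injects into $\Pic(D)$. Within a polarised family, every isomorphism of boundaries which respects the line bundles of the threefolds extends to the threefolds. The same holds for unobstructed log canonical degenerations of the boundary, including maximal ones. No toric model and no positivity of $-K_Y$ is required.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main result}

By a \textit{pair} $(Y,D)$ we mean a smooth connected projective threefold $Y$ over $\C$ with a divisor $D\in|-K_Y|$ such that $(Y,D)$ is log canonical. We write $U=Y\setminus D$.

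A \textit{family of pairs} over a smooth connected quasi-projective variety $B$ consists of a smooth projective morphism $\Yc\to B$, a relatively ample line bundle $\Hc$, and a relative effective Cartier divisor $\Dc\subset\Yc$ which makes every fibre a pair. We denote the fibre over $b_j\in B$ by $(Y_j,D_j)$, and parallel transport along a path $\gamma$ by $\gamma_*$.

The Torelli problem asks whether the Hodge structure on $H^3(U)$ determines the pair. Lutz \cite[Conjecture 1.1]{Lutz} states it as follows, for families whose boundary has simple normal crossings (snc) and constant dual complex: if $\gamma_*:H^3(U_1)\to H^3(U_2)$ is an isomorphism of mixed Hodge structures, then $(Y_1,D_1)\cong(Y_2,D_2)$.

When $H^3(Y,\Q)=0$, all the periods of $U$ come from the surface $D$. The difficulty is then to show that $D$ remembers the threefold containing it. We do this under the following hypothesis.

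\begin{assumption}\label{assume}
The family has a fibre $(Y_0,D_0)$ such that $D_0$ is smooth, $\Db(Y_0)$ has a full exceptional collection, and $\Pic(Y_0)\to\Pic(D_0)$ is injective.
\end{assumption}

The collection may consist of arbitrary complexes and need not be strong. Under the assumption, $\Pic(Y)=H^2(Y,\Z)$ for every fibre, so line bundles can be transported along paths.

We call a pair \textit{unobstructed} if its deformation functor is smooth. Here deformations may smooth the singularities of $D$. For a fibre of such a family, unobstructedness is automatic if $D$ is smooth. It also holds if $H^1(Y,-K_Y)=0$ and $|-K_Y|$ has a smooth member (Corollary \ref{unobs}).

\begin{thm}\label{main}
Let $(\Yc,\Dc)\to B$ be a family of pairs satisfying Assumption \ref{assume}, and let $\gamma$ be a path from $b_1$ to $b_2$ with $(Y_2,D_2)$ unobstructed. Let $g:D_1\to D_2$ be an isomorphism such that
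\[
g^*\big((\gamma_*L)|_{D_2}\big)\cong L|_{D_1}\qquad\text{for all }L\in\Pic(Y_1).
\]
Then $g$ extends to an isomorphism $Y_1\to Y_2$.
\end{thm}

The points $b_1$ and $b_2$ are not required to be general. For smooth boundaries we obtain Lutz's conjecture for these families, in its strong form.

\begin{cor}\label{smoothcor}
Let $(\Yc,\Dc)\to B$ satisfy Assumption \ref{assume}, with $\Dc\to B$ smooth. If $\gamma_*:H^3(U_1,\Q)\to H^3(U_2,\Q)$ is an isomorphism of Hodge structures, then it is induced by an isomorphism $(Y_1,D_1)\to(Y_2,D_2)$.
\end{cor}

The boundary is \textit{maximal} if it is snc and has a triple point. It is then glued from Looijenga pairs, whose period points combine into a character $\mathcal P_D$ with values in $\C^\times$; see \S\ref{maximal}.

\begin{cor}\label{maxcor}
Let $(\Yc,\Dc)\to B$ satisfy Assumption \ref{assume}. Let $\gamma$ be a path from $b_1$ to $b_2$ inside a subvariety over which $\Dc$ is a relative normal crossings divisor with maximal fibres, and suppose that $(Y_2,D_2)$ is unobstructed. If $\mathcal P_{D_2}\circ\gamma_*=\mathcal P_{D_1}$, then $(Y_1,D_1)\cong(Y_2,D_2)$.
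\end{cor}

We first treat generic members of a moduli space. Any two of them are conjugate under an automorphism of the field $\C$. An isomorphism between their boundaries therefore yields a semilinear automorphism of a K3 surface, acting trivially on its Picard group. Such an automorphism fixes every rigid object of the derived category. The exceptional collection restricts to rigid objects, and these suffice to rebuild the threefold. We then reach the special members by deformation theory and inversion of adjunction.

\begin{rmk}
These results fall short of a Torelli theorem for all log Calabi-Yau threefolds. We do not know how to replace the exceptional collection by the weaker condition $H^3(Y,\Q)=0$. Our method also says nothing about maximal boundaries which cannot be smoothed, so Corollary \ref{maxcor} does not contain the theorem of \cite{Lutz}.
\end{rmk}

\subsection{Motivation}

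Kontsevich and Soibelman \cite{KS} proposed that a maximally degenerate Calabi-Yau variety should be recoverable from the base of its non-archimedean SYZ fibration together with its periods. Karwa and Lai \cite{KL} carried this out for log Calabi-Yau surfaces. Their argument has two halves: the $K$-affine structure on the essential skeleton computes the period point, and the period point determines the surface by the Torelli theorem of Gross, Hacking and Keel \cite{GHK}.

The second half rests on toric models, which need not exist in dimension three \cite{Kal}. The minimal model program is no immediate substitute, since it may end with a singular Fano threefold and these are not classified. This paper concerns that second half, and we do not compute $K$-affine structures. We use a different property shared by all rational surfaces, the existence of a full exceptional collection. In dimension three this is effective because the boundary is a Calabi-Yau surface, on which rigid objects are controlled by discrete data.

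\subsection{Relations to other works}

For surfaces the Torelli theorem is due to Gross-Hacking-Keel \cite{GHK} for singular boundary and to McMullen \cite{McM} for smooth boundary. Lutz \cite{Lutz} proves it for very general members of a family of threefolds with $H^3(Y)=0$ which are iterated blowups of a toric pair. He also proves a Torelli theorem for their boundaries, and the gluing argument in \S\ref{maximal} is of the same kind. The conjectures of Hacking-Keel-Yu \cite{HKY} predict that moduli of pairs with maximal boundary are governed by algebraic tori in every dimension.

For a smooth Fano threefold, Beauville \cite{Bea} showed that passing to an anticanonical K3 surface defines a smooth morphism of moduli stacks. Proposition \ref{smooth} is the same statement without positivity and with singular boundaries allowed. The classical instance of a threefold determined by its K3 section is Mukai's description of the prime Fano threefolds of genus twelve \cite{MukFano}, which uses a particular rigid vector bundle.

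The inequality behind \S\ref{rigid} is Mukai's \cite{Muk}, extended to complexes in \cite{HMS}. That rigid objects are general extensions of their Harder-Narasimhan factors is used by Liu \cite{Liu}. Savelyeva \cite[Proposition 3.1]{Sav} shows that an autoequivalence which fixes the stable spherical objects fixes all rigid objects, and Proposition \ref{fixed} is a semilinear version of this. The directed subcategories of \S\ref{recon} come from Seidel's work on Lefschetz fibrations \cite{Sei}. What is new here is the use of these tools to bound the degree of a period map.

\subsection{Outline}

In \S\ref{prelim} we collect the results that we quote. Rigid objects on K3 surfaces are studied in \S\ref{rigid}, and in \S\ref{recon} we rebuild a threefold from such objects. Deformations and limits of pairs are the subject of \S\ref{moduli}. In \S\ref{torelli} we prove Theorem \ref{main}, beginning with the generic case, and deduce the corollaries.

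\section{Preliminaries}\label{prelim}

All functors between derived categories are derived.

\subsection{Exceptional collections}

\begin{defn}
A sequence $E_1,\dots,E_m$ in $\Db(Y)$ is an \textit{exceptional collection} if $\RHom(E_a,E_a)=\C$ for all $a$ and $\RHom(E_b,E_a)=0$ for $a<b$. It is \textit{full} if it generates $\Db(Y)$ as a triangulated category.
\end{defn}

If $Y$ has a full exceptional collection, its Hochschild homology lies in degree zero. By the Hochschild-Kostant-Rosenberg theorem,
\begin{equation}\label{hodge}
H^q(Y,\Omega^p_Y)=0\qquad\text{for }p\neq q.
\end{equation}
Condition \eqref{hodge} is deformation invariant. It implies that $\Pic(Y)=H^2(Y,\Z)$ and that Chern classes of line bundles span $H^1(Y,\Omega^1_Y)$. For any $D\in|-K_Y|$, the sequence $0\to\omega_Y\to\Oc_Y\to\Oc_D\to0$ gives $H^0(\Oc_D)=\C$ and $H^1(\Oc_D)=0$. In particular a smooth $D$ is a K3 surface.

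\begin{eg}
Full exceptional collections exist on smooth projective toric threefolds and on the Fano threefolds $Q$, $V_5$ and $V_{22}$. They persist under flops and under blowing up a smooth rational curve. If the curve lies on a smooth anticanonical surface, the strict transform of that surface is again anticanonical. Injectivity on Picard groups persists when the class of the curve is not in the rational span of $\Pic(Y)|_D$.
\end{eg}

\begin{thm}[\cite{Hu}]\label{open}
In a smooth projective family, the fibres near one with a full exceptional collection also have one.
\end{thm}

The next statement combines Orlov's representability theorem with \cite[Corollary 6.14]{Huy}.

\begin{thm}\label{points}
Let $\Phi:\Db(Y)\to\Db(Y')$ be a $\C$-linear exact equivalence, with $Y$ and $Y'$ smooth and projective. Suppose that $\Phi(\Oc_{x})\cong\Oc_{x'}$ for closed points $x$ and $x'$. Then there is a morphism $f$ from an open neighbourhood of $x$ to $Y'$ such that $\Phi(\Oc_y)\cong\Oc_{f(y)}$ for all closed points $y$ of that neighbourhood.
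\end{thm}

\subsection{Stability conditions}\label{stab}

Let $D$ be a projective K3 surface and $h$ an ample class with $h^2>2$. Bridgeland \cite[\S\S6--7]{Bri} constructs a stability condition $\sigma_h$ on $\Db(D)$. Its heart is the tilt of the category of coherent sheaves at $h$-slope zero, and its central charge is the Mukai pairing with $\exp(\sqrt{-1}\,h)$.

The central charge has discrete image, so the semistable objects of a given phase form an abelian category of finite length. Every object thus has finitely many \textit{stable factors}, namely the Jordan-H\"older factors of its Harder-Narasimhan factors.

\subsection{Inversion of adjunction}

\begin{thm}[\cite{Kaw}]\label{inversion}
Let $X$ be a smooth variety, $S\subset X$ a normal prime divisor, and $\Delta$ an effective $\Q$-divisor whose support does not contain $S$. Then $(X,S+\Delta)$ is log canonical near $S$ if and only if $(S,\Delta|_S)$ is log canonical.
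\end{thm}

\section{Rigid objects on K3 surfaces}\label{rigid}

Let $D$ be a projective K3 surface. An object $F\in\Db(D)$ is \textit{rigid} if $\Ext^1(F,F)=0$. For objects $P,Q$ and a class $e\in\Ext^1(Q,P)$, define $F_e$ by the triangle
\[
P\longrightarrow F_e\longrightarrow Q\xrightarrow{\ e\ }P[1].
\]

\begin{lem}\label{mukai}
Suppose that $\Hom(P,Q)=0$ and that $F_e$ is rigid. Then:
\begin{enumerate}
\item[(i)] $P$ and $Q$ are rigid;
\item[(ii)] if $F_{e'}$ is also rigid, then $F_{e'}\cong F_e$.
\end{enumerate}
\end{lem}

\begin{proof}
Represent $F_e$ as a mapping cone of complexes of injectives. Its endomorphism complex has a three-step filtration. The subcomplex is $\RHom(Q,P)$, the middle term is $\RHom(P,P)\oplus\RHom(Q,Q)$, and the quotient is $\RHom(P,Q)$. Consider the associated spectral sequence in total degree one.

The term $\Ext^1(P,P)\oplus\Ext^1(Q,Q)$ receives a differential from $\Hom(P,Q)=0$. It maps to $\Ext^2(Q,P)\cong\Hom(P,Q)^\vee=0$. It is therefore a subquotient of $\Ext^1(F_e,F_e)=0$, which gives (i).

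The term $\Ext^1(Q,P)$ must be killed by incoming differentials. The one from $\Hom(P,Q)$ vanishes, so the map
\[
\End(P)\oplus\End(Q)\longrightarrow\Ext^1(Q,P),\qquad(u,v)\longmapsto u[1]\circ e-e\circ v,
\]
is surjective. This is the tangent map to the orbit of $e$ under the algebraic group $\Aut(P)\times\Aut(Q)$. Hence the orbit is open, and likewise that of $e'$. Two non-empty Zariski open subsets of a vector space meet. So the orbits agree, and the cones are isomorphic.
\end{proof}

\begin{defn}
An isomorphism of schemes between complex varieties is \textit{semilinear} if it covers an automorphism of $\operatorname{Spec}\C$.
\end{defn}

\begin{prop}\label{fixed}
Let $\tau$ be a semilinear automorphism of $D$ which acts trivially on $\Pic(D)$. Then $\tau^*F\cong F$ for every rigid object $F\in\Db(D)$.
\end{prop}

\begin{proof}
The functor $\tau^*$ preserves ranks, determinants and the dimensions of all $\Ext$ groups. It therefore preserves rigidity, Mukai vectors and slope stability. By the description in \S\ref{stab}, it takes $\sigma_h$-stable objects to $\sigma_h$-stable objects of the same phase. We argue by induction on the number $n$ of stable factors of $F\neq0$.

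Suppose first that all the stable factors are isomorphic to one object $S$. Two semistable objects of equal phase have no negative $\Ext$ groups, and by Serre duality they have none in degree above two. Thus
\[
n^2\chi(S,S)=\chi(F,F)=2\dim\End(F)>0.
\]
The number $\chi(S,S)=2-\dim\Ext^1(S,S)$ is even, so $S$ is rigid and $F\cong S^{\oplus n}$. Moreover $\chi(S,\tau^*S)=\chi(S,S)=2$. By Serre duality there is a non-zero morphism between $S$ and $\tau^*S$ in one direction or the other. Both are stable of the same phase, so it is an isomorphism.

In the remaining case, let $F^+$ be the Harder-Narasimhan factor of $F$ of largest phase. Working among semistable objects of that phase, choose a stable subobject $S\subset F^+$. Let $P\subset F^+$ be the largest subobject all of whose stable factors are isomorphic to $S$, and let $Q$ be the cone of $P\to F$. Comparing phases and using the maximality of $P$ gives
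\[
\Hom(S,Q)=\Hom(S,F^+/P)=0,
\]
so $\Hom(P,Q)=0$. Both $P$ and $Q$ have fewer than $n$ stable factors, and both are rigid by Lemma \ref{mukai}(i). By induction they are fixed by $\tau^*$. Hence $F$ and $\tau^*F$ are two rigid extensions of $Q$ by $P$, and Lemma \ref{mukai}(ii) applies.
\end{proof}

\section{Reconstruction from the boundary}\label{recon}

Let $i:D\to Y$ embed a K3 surface as an anticanonical divisor in a smooth projective threefold.

\begin{lem}\label{restrict}
Let $E_1,\dots,E_m$ be an exceptional collection on $Y$.
\begin{enumerate}
\item[(i)] We have $\RHom(i^*E_a,i^*E_a)\cong\C\oplus\C[-2]$. In particular $i^*E_a$ is rigid.
\item[(ii)] For $a<b$, the map $\RHom(E_a,E_b)\to\RHom(i^*E_a,i^*E_b)$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\Oc_Y(-D)\cong\omega_Y$, Serre duality gives a triangle
\[
\RHom(E_b,E_a)^\vee[-3]\longrightarrow\RHom(E_a,E_b)\longrightarrow\RHom(i^*E_a,i^*E_b).
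\]
The first term is $\C[-3]$ for $a=b$ and is zero for $a<b$.
\end{proof}

\begin{prop}\label{rebuild}
Let $i:D\to Y$ and $i':D\to Y'$ be two such embeddings. Suppose that $Y$ and $Y'$ have full exceptional collections $E_1,\dots,E_m$ and $E_1',\dots,E_m'$ with $i^*E_a\cong i'^*E_a'$ for all $a$. Then there are Zariski open neighbourhoods $V\subset Y$ and $V'\subset Y'$ of $D$, and an isomorphism $f:V\to V'$ with $f\circ i=i'$.
\end{prop}

\begin{proof}
Choose dg enhancements of the three derived categories in which $i^*$ and $i'^*$ are dg functors. For example, take the Drinfeld quotients of the categories of bounded complexes of vector bundles.

Suppose we are given finitely many objects in a dg category, each labelled by an integer. Their \textit{directed subcategory} has the following complex of morphisms from an object labelled $a$ to an object labelled $b$: the whole morphism complex if $a<b$, its canonical truncation to degrees $\leq0$ if $a=b$, and zero if $a>b$. These subcomplexes are closed under composition.

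Let $\mathcal A$ and $\mathcal A'$ be the directed subcategories on the $E_a$ and on the $E_a'$. Let $\mathcal B$ be the one on the $2m$ objects $i^*E_a$ and $i'^*E_a'$, both labelled $a$. By Lemma \ref{restrict}, the dg functors
\[
\mathcal A\xrightarrow{\ i^*\ }\mathcal B\xleftarrow{\ i'^*\ }\mathcal A'
\]
are quasi-isomorphisms on morphism complexes. Truncation does not change $H^0$, so $i^*E_a$ and $i'^*E_a'$ are still isomorphic in $H^0(\mathcal B)$. Both functors are therefore quasi-equivalences.

As the collections are exceptional, $\mathcal A$ and $\mathcal A'$ are quasi-equivalent to the full dg subcategories on the same objects. As the collections are full, passing to twisted complexes gives equivalences
\[
\Db(Y)\simeq H^0(\operatorname{Tw}\mathcal B)\simeq\Db(Y').
\]
Under these, both $i^*$ and $i'^*$ become the functor $H^0(\operatorname{Tw}\mathcal B)\to\Db(D)$ induced by the inclusion of $\mathcal B$. The composite equivalence $\Phi:\Db(Y)\to\Db(Y')$ thus satisfies $i'^*\Phi\cong i^*$. Taking right adjoints gives $\Phi\, i_*\cong i'_*$. In particular
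\[
\Phi(\Oc_{i(x)})\cong\Oc_{i'(x)}\qquad\text{for all closed points }x\in D.
\]

Let $V$ be the set of points whose skyscraper sheaf is sent to a skyscraper sheaf by $\Phi$, and define $V'$ in the same way using $\Phi^{-1}$. By Theorem \ref{points} these sets are open, and $\Phi$ and $\Phi^{-1}$ induce mutually inverse morphisms between them. The equality $f\circ i=i'$ holds on closed points, and $D$ is reduced.
\end{proof}

\section{Moduli of pairs}\label{moduli}

\subsection{Deformations}

Fix $\rho\geq1$. Let $\Mf$ be the stack of tuples $(Y,D,L_1,\dots,L_\rho)$. Here $Y$ is a smooth connected projective threefold satisfying \eqref{hodge}, $D\in|-K_Y|$, and the line bundles $L_j$ form a basis of $\Pic(Y)_\Q$ with $L_1$ ample. Let $\Sf$ be the stack of two-dimensional projective schemes with $\rho$ line bundles, the first of which is ample. Both are algebraic stacks locally of finite type over $\C$. Restriction to the boundary defines a morphism
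\[
r:\Mf\longrightarrow\Sf.
\]

\begin{prop}\label{smooth}
The morphism $r$ is smooth.
\end{prop}

\begin{proof}
Let $A'\to A$ be a surjection of local Artin $\C$-algebras with one-dimensional kernel, which we identify with $\C$. Let $(Y_A,D_A,L_{j,A})$ be a deformation of a point $(Y,D,L_j)$ of $\Mf$. Suppose that $D_A$ and the bundles $L_{j,A}|_{D_A}$ have been lifted to $A'$. Write $D_{A'}$ for the lift of $D_A$.

Cover $Y_A$ by small affine opens, indexed by $a$. Each has a smooth lift over $A'$, with structure sheaf $\Oc_a$, into which the corresponding part of $D_{A'}$ embeds. By smoothness there are isomorphisms $\theta_{ab}:\Oc_b\to\Oc_a$ on overlaps which induce the identity on $Y_A$ and on $D_{A'}$. Then
\[
\theta_{ab}\theta_{bc}=(1+\xi_{abc})\theta_{ac}
\]
for a \v Cech cocycle $\xi$ with values in $T_Y(-D)$. If $[\xi]\in H^2(Y,T_Y(-D))$ vanishes, we can correct the $\theta_{ab}$ and glue to a lift $Y_{A'}\supset D_{A'}$.

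Let $L$ be one of the $L_j$. Lift the transition functions of $L_A$ to units $g_{ab}\in\Oc_a$ whose restrictions to $D_{A'}$ are transition functions for the given lift of $L_A|_{D_A}$. Then
\[
g_{ab}\,\theta_{ab}(g_{bc})=(1+u_{abc})\,g_{ac}
\]
for a cochain $u$ with values in $\Oc_Y(-D)$. Expanding $g_{ab}\,\theta_{ab}(g_{bc})\,\theta_{ab}\theta_{bc}(g_{cd})$ in two ways gives
\[
\frac{\xi_{abc}(g_{cd})}{g_{cd}}=u_{bcd}-u_{acd}+u_{abd}-u_{abc}.
\]
Hence $[\xi]$ is orthogonal to $c_1(L)$ under the pairing
\[
H^2(Y,T_Y(-D))\times H^1(Y,\Omega_Y^1)\longrightarrow H^3(Y,\Oc_Y(-D))=H^3(Y,\omega_Y).
\]
This pairing is perfect by Serre duality, and the $c_1(L_j)$ span $H^1(Y,\Omega^1_Y)$. So $[\xi]=0$.

Since $H^1(\Oc_Y)=H^2(\Oc_Y)=0$, every line bundle on $Y_A$ lifts uniquely to $Y_{A'}$. In particular the relative Cartier divisor $D_{A'}$ is anticanonical. Finally $H^1(\Oc_D)=0$, so the lifts of the $L_{j,A}$ restrict to the prescribed lifts on $D_{A'}$.
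\end{proof}

As line bundles lift uniquely, a pair satisfying \eqref{hodge} is unobstructed exactly when $\Mf$ is smooth at a corresponding point.

\begin{cor}\label{unobs}
Let $(Y,D)$ be a pair satisfying \eqref{hodge}. It is unobstructed if $D$ is smooth, or if $H^1(Y,-K_Y)=0$ and $|-K_Y|$ has a smooth member.
\end{cor}

\begin{proof}
The deformation space of a complex K3 surface with finitely many line bundles is smooth, being an open subset of a period domain. The first case thus follows from Proposition \ref{smooth}.

In the second case, anticanonical sections lift to all deformations of $Y$. So $\operatorname{Def}(Y,D')\to\operatorname{Def}(Y)$ is smooth for every $D'\in|-K_Y|$. Taking $D'$ smooth shows that $\operatorname{Def}(Y)$ is smooth, and taking $D'=D$ gives the claim.
\end{proof}

\subsection{Uniqueness of limits}

Polarised log canonical Calabi-Yau pairs need not have unique limits. We show that they do once the limit of the polarised boundary is fixed. Let $R$ be the local ring of a closed point on a smooth complex curve, with uniformiser $t$ and fraction field $K$.

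\begin{prop}\label{separated}
For $j=1,2$, let $\Yc_j$ be smooth and projective over $R$ with an ample line bundle $\Hc_j$. Suppose that both contain the same $R$-scheme $\Dc$ as a relative anticanonical divisor, and that $\Hc_1|_\Dc\cong\Hc_2|_\Dc$. Suppose also that $\Dc_K$ is smooth and geometrically connected, and that the special fibres $(Y_j,D)$ are pairs. Then any polarised isomorphism $\Yc_{1,K}\to\Yc_{2,K}$ which is the identity on $\Dc_K$ extends to an isomorphism $\Yc_1\to\Yc_2$.
\end{prop}

\begin{proof}
After taking a power, we may assume that the $\Hc_j$ are very ample and have no higher cohomology on fibres. Identify the generic fibres and their polarisations. Rescaling by an element of $K^\times$, we can arrange that this identification extends to an isomorphism $\Hc_1|_\Dc\cong\Hc_2|_\Dc$.

The modules $M_j=H^0(\Yc_j,\Hc_j)$ are now lattices in one $K$-vector space, and $\Yc_j$ is the closure of the generic fibre in $\mathbb P(M_j)$. By symmetry it is enough to prove that $M_1\subset M_2$.

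Let $\Omega_j$ generate $\omega_{\Yc_j/R}(\Dc)$. The two forms differ by an element of $K^\times$. Their residues both generate $\omega_{\Dc/R}$, so this element is a unit and we may take $\Omega_1=\Omega_2=\Omega$. The form $\Omega\wedge dt/t$ has divisor $-\Dc-Y_j$ on $\Yc_j$. Therefore the valuation $w=\ord_{Y_2}$ has log discrepancy zero with respect to $(\Yc_1,\Dc+Y_1)$. Away from $\Dc$ the boundary of this pair is a smooth divisor. So the centre $Z$ of $w$ on $\Yc_1$ is either equal to $Y_1$ or contained in $\Dc$.

Choose $s\in M_2$ with general restriction to $Y_2$. By Bertini's theorem, $(Y_2,D+\epsilon\divi(s|_{Y_2}))$ is log canonical for small rational $\epsilon>0$. The scheme $\Dc$ is normal, since it is Cohen-Macaulay with smooth generic fibre and reduced special fibre. Applying Theorem \ref{inversion} on $\Yc_2$, first along $Y_2$ and then along $\Dc$, shows that
\begin{equation}\label{lc}
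\big(\Dc,\ D+\epsilon\divi(s|_\Dc)\big)\quad\text{is log canonical.}
\end{equation}

Write $s=t^{-a}s_1$ with $s_1\in M_1\setminus tM_1$. Since $s|_\Dc$ is not divisible by $t$, we have $a\geq0$. Take $\epsilon a<1$ and put
\[
\Delta=(1-\epsilon a)Y_1+\epsilon\divi(s_1)
\]
on $\Yc_1$. Then $\Delta|_\Dc=D+\epsilon\divi(s|_\Dc)$. By \eqref{lc} and Theorem \ref{inversion}, the pair $(\Yc_1,\Dc+\Delta)$ is log canonical near $\Dc$. It is also log canonical at the generic point of $Y_1$. In both cases for $Z$, the log discrepancy of $w$ with respect to this pair is non-negative.

Choose $e\in M_1$ which vanishes identically neither on $Z$ nor on $D$. Let $-b$ be its order along $Y_2$, as a rational section of $\Hc_2$. Since $e|_\Dc$ is not divisible by $t$, we have $b\geq0$. The function $s_1/e$ is a local equation for $\divi(s_1)$ at the generic point of $Z$, and $w(s_1/e)=a+b$. As $w(t)=1$, the log discrepancy of $w$ with respect to $(\Yc_1,\Dc+\Delta)$ equals
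\[
\epsilon a-\epsilon(a+b)=-\epsilon b.
\]
It follows that $b=0$. Every $e'\in M_1$ satisfies $w(e'/e)\geq0$, so $e'$ has no pole along $Y_2$ and lies in $M_2$.
\end{proof}

\section{The Torelli theorem}\label{torelli}

\subsection{The generic case}

Let $\Mf_0$ be the irreducible component of $\Mf$ through a point whose underlying pair is as in Assumption \ref{assume}. By Corollary \ref{unobs} there is only one component through such a point.

Choose a smooth morphism $T\to\Mf_0$ from a smooth irreducible variety, with image in the locus where the boundary is smooth. The family over $T$, with its line bundles, is defined over a countable algebraically closed subfield $k\subset\C$.

\begin{defn}
A $\C$-point of $\Mf_0$ is \textit{generic} if it is the image of a point of $T(\C)$ which lies on no proper closed subset defined over $k$.
\end{defn}

\begin{lem}\label{generic}
Generic points have the following properties.
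\begin{enumerate}
\item[(i)] Any two are related by a semilinear isomorphism $\alpha:Y\to Y'$ with $\alpha(D)=D'$ and $\alpha^*L_j'\cong L_j$ for all $j$.
\item[(ii)] If $W$ is an irreducible variety which is smooth over $\Mf_0$, then a very general point of $W$ maps to a generic point.
\item[(iii)] At a generic point, $Y$ has a full exceptional collection, and $\Pic(Y)\to\Pic(D)$ is injective with finite cokernel.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The two points of $T(\C)$ give two $k$-embeddings into $\C$ of the function field of the $k$-model of $T$. The transcendence degree of $\C$ over either image is the continuum. So the embeddings differ by an automorphism of $\C$, which induces $\alpha$.

(ii) The space $W\times_{\Mf_0}T$ is smooth over $T$ and dominates $W$. The proper closed subsets of $T$ defined over $k$ pull back to countably many nowhere dense closed subsets of it. These cannot cover a very general fibre over $W$.

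(iii) By (i) it is enough to check these properties at a very general point. The collection exists by Theorem \ref{open}. Injectivity of $H^2(Y,\Z)\to H^2(D,\Z)$ is topological, so it holds throughout the connected locus in $\Mf_0$ where $D$ is smooth. By Proposition \ref{smooth}, the boundary is a very general deformation of a K3 surface with the line bundles $L_j|_D$. These therefore span $\Pic(D)_\Q$.
\end{proof}

\begin{thm}\label{genthm}
Let $(Y,D,L_j)$ and $(Y',D',L_j')$ be generic points of $\Mf_0$. Let $g:D\to D'$ be an isomorphism with $g^*(L_j'|_{D'})\cong L_j|_D$ for all $j$. Then $g$ extends to an isomorphism $f:Y\to Y'$ with $f^*L_1'\cong L_1$.
\end{thm}

\begin{proof}
Take $\alpha$ as in Lemma \ref{generic}(i). Then $\tau=\alpha^{-1}\circ g$ is a semilinear automorphism of $D$ which fixes the classes $L_j|_D$. By Lemma \ref{generic}(iii), it acts trivially on the torsion-free group $\Pic(D)$.

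Let $E_1,\dots,E_m$ be a full exceptional collection on $Y$. The objects $E_a'=\alpha_*E_a$ form one on $Y'$. The restrictions $E_a|_D$ are rigid by Lemma \ref{restrict}, so Proposition \ref{fixed} gives
\[
g^*(E_a'|_{D'})\cong\tau^*(E_a|_D)\cong E_a|_D.
\]
By Proposition \ref{rebuild}, $g$ extends to an isomorphism $f:V\to V'$ between neighbourhoods of the boundaries.

A prime divisor of $Y$ which is disjoint from $D$ would give a non-zero element of the kernel of $\Pic(Y)\to\Pic(D)$. So $Y\setminus V$ has codimension at least two, and similarly for $Y'\setminus V'$. The bundle $f^*L_1'$ extends to a line bundle on $Y$ whose restriction to $D$ is $L_1|_D$. By injectivity this extension is $L_1$. Hence $f$ identifies the section rings of the ample bundles $L_1$ and $L_1'$, and it extends to an isomorphism.
\end{proof}

\subsection{Specialisation to the non-generic case}

\begin{proof}[Proof of Theorem \ref{main}]
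The monodromy on $H^2(Y,\Z)$ fixes the class of $\Hc$. By the Hodge index theorem it preserves a definite form on the primitive part, so it is finite. Replace $B$ by a connected finite \'etale cover on which it is trivial, and lift $\gamma$. A multiple of any class in $H^2(Y,\Z)$ then comes from a line bundle on $\Yc$.

Completing $\Hc$ to a rational basis gives a morphism $B\to\Mf$. Since $B$ is irreducible, its image lies in the component $\Mf_0$ through $(Y_0,D_0)$. Let $m_1$ and $m_2$ be the images of $b_1$ and $b_2$. By hypothesis, $g$ identifies $r(m_1)$ with $r(m_2)$.

The stack $\Mf$ is smooth at $m_2$ and the morphism $r$ is smooth. So $\Sf$ is smooth at $r(m_2)$, and $\Mf$ is smooth at $m_1$. In particular $\Mf_0$ is the only component through either point. The stack $\Mf\times_\Sf\Mf$ is smooth at $(m_1,m_2,g)$. Choose a smooth irreducible chart $W$ around this point. Both projections $W\to\Mf$ are smooth and land in $\Mf_0$.

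By Lemma \ref{generic}(ii), both projections take generic values outside a countable union of proper closed subsets of $W$. Choose a smooth curve $C\subset W$ through the given point which is contained in none of these subsets. Over $C$ we have two polarised families of threefolds with a common polarised boundary.

By Theorem \ref{genthm}, the identity of the boundary extends to a polarised isomorphism over all but countably many points of $C$. The scheme of such extensions is of finite type over $C$, so it dominates $C$. After a finite base change it has a point over the function field of $C$. Proposition \ref{separated} extends this isomorphism across the given point. The special fibre of the extension is an isomorphism $Y_1\to Y_2$ which restricts to $g$.
\end{proof}

\subsection{Periods for smooth boundary}

\begin{proof}[Proof of Corollary \ref{smoothcor}]
As $H^3(Y,\Q)=0$, the residue sequence identifies $H^3(U,\Q)(1)$ with the orthogonal complement of $H^2(Y,\Q)$ in $H^2(D,\Q)$. This sub-Hodge structure contains $H^{2,0}(D)$. So $\gamma_*:H^2(D_1,\Z)\to H^2(D_2,\Z)$ is a Hodge isometry, and it matches the ample classes given by $\Hc$.

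By the Torelli theorem for K3 surfaces, it is induced by an isomorphism $g:D_1\to D_2$. A line bundle on a K3 surface is determined by its Chern class, so $g$ satisfies the hypothesis of Theorem \ref{main}. The pair $(Y_2,D_2)$ is unobstructed by Corollary \ref{unobs}. Hence $g$ extends. The extension induces $\gamma_*$ on $H^3(U_1,\Q)$ because the residue map is injective.
\end{proof}

\subsection{Periods for maximal boundary}\label{maximal}

Let $D=\bigcup_vD_v$ be a maximal boundary. Its dual complex is a two-sphere, and each component with its cycle of double curves $\partial D_v$ is a Looijenga pair \cite[\S2]{Lutz}. An orientation of the sphere fixes isomorphisms $\Pic^0(\partial D_v)\cong\C^\times$.

A \textit{marking} is a choice of a point $p_e$, other than a triple point, on each double curve $D_e$. It defines the marked period points
\[
\phi_v:\Pic(D_v)\longrightarrow\C^\times,\qquad
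\ell\longmapsto\ell|_{\partial D_v}\otimes\Oc\Big(-\sum_{D_e\subset D_v}(\ell\cdot D_e)\,p_e\Big).
\]
Let $\delta:\bigoplus_v\Pic(D_v)\to\bigoplus_e\Z$ record the difference of the degrees on the two sides of each double curve. The \textit{period point} of $D$ is
\[
\mathcal P_D:\ker\delta\longrightarrow\C^\times,\qquad(\ell_v)\longmapsto\prod_v\phi_v(\ell_v).
\]
The two components through $D_e$ orient it in opposite ways. Moving the marking therefore multiplies $\prod_v\phi_v$ by $\lambda\circ\delta$, where $\lambda$ can be any character of $\bigoplus_e\Z$. In particular $\mathcal P_D$ does not depend on the marking.

We use the Torelli theorem for surfaces in the following form.

\begin{thm}[{\cite[Theorem 1.8, Proposition 2.6, Lemma 2.13]{GHK}}]\label{ghk}
Let $\mu$ be an isometry between the Picard groups of two Looijenga pairs with marked boundaries, given by parallel transport in a family of such pairs. Suppose that $\mu$ takes an ample class to an ample class and identifies the marked period points. Then $\mu$ is induced by an isomorphism of pairs which respects the labelled, oriented boundaries and their markings.
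\end{thm}

\begin{proof}[Proof of Corollary \ref{maxcor}]
Transport the labelling of the strata and the orientation along $\gamma$, and mark both boundaries. The two characters $\prod_v\phi_v$ agree on $\ker\delta$, so their ratio factors through the image of $\delta$. Since $\C^\times$ is divisible, the ratio has the form $\lambda\circ\delta$. After moving the second marking, all the $\phi_v$ therefore agree.

The ample classes given by $\Hc$ correspond under $\gamma_*$, so Theorem \ref{ghk} gives isomorphisms between corresponding components. On each double curve, the two isomorphisms obtained in this way agree at the two triple points and at the marked point. They therefore coincide. Gluing gives an isomorphism $g$ between the two boundaries which induces $\gamma_*$ on each $\Pic(D_v)$.

The dual complex is simply connected, so a line bundle on the boundary is determined by its restrictions to the components. Thus $g$ satisfies the hypothesis of Theorem \ref{main}, and it extends to the threefolds.
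\end{proof}

\end{document}
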